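\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\overline{K}}
\newcommand{\oR}{\overline{R}}
\newcommand{\oF}{\overline{F}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\as}{\stackrel{\mathrm{a.s.}}{\longrightarrow}}
\newcommand{\inP}{\stackrel{P}{\longrightarrow}}

\title{Limit theorems for the weighted Indian buffet model\\
with general weights and arbitrary discount parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K_n$ be the mean number of dishes taken by the first $n$ customers of
the weighted Indian buffet process. Berti, Crimaldi, Pratelli and Rigo proved a
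central limit theorem for $\K_n$ when the weights are bounded and independent
and the discount parameter $\beta$ is less than $1/2$. All three restrictions
are removed here. If the first two empirical moments of the weights converge, a
central limit theorem holds for every real $\beta$. For $\beta<1$, it follows
from an approximation theorem which needs no moment or independence condition.
For $\beta<1$ and i.i.d.\ weights, finite variance is shown to be necessary and
sufficient for a nondegenerate limit at the rate $\sqrt n$. If the weights have
tail index $\gamma\in(1,2)$, the limit is a mixture of $\gamma$-stable laws,
and the critical value of $\beta$ moves from $1/2$ to $1/\gamma$.
\end{abstract}

\section{Introduction}\label{intro}

Fix a separable metric space $\mathcal X$, whose points are called dishes. In
the \emph{Indian buffet process} (IBP), customers arrive one at a time. Each of
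them takes some of the dishes already tasted, favoring the popular ones, and a
Poisson number of new dishes. We refer to \cite{GG} for the original process
and to \cite{BJP,TG} for the version with a mass parameter $\alpha$, a discount
parameter $\beta$ and a concentration parameter $c$.

Berti, Crimaldi, Pratelli and Rigo \cite{BCPR15} gave customer $n$ a random
weight $R_n$, which measures his influence on later customers. Write
$W_n=c+\sum_{i\le n}R_i$, and let $M_i\{x\}$ be $1$ or $0$ according to whether
customer $i$ takes dish $x$ or not. In this \emph{weighted} IBP:
\begin{itemize}
\item[$-$] customer $n+1$ takes an old dish $x$ with probability
$(\sum_{i\le n}R_iM_i\{x\}-\beta)/W_n$;
\item[$-$] the number of his new dishes is Poisson with mean
$\alpha\frac{\Gamma(c+1)\Gamma(W_n+\beta)}{\Gamma(c+\beta)\Gamma(W_n+1)}$.
\end{itemize}

Let $K_i$ be the number of dishes of customer $i$ and
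$\K_n=(1/n)\sum_{i\le n}K_i$. The main result of \cite{BCPR15} is its
Theorem~8. It assumes that $\beta<1/2$ and that the weights are independent and
uniformly bounded, with $E(R_n)\to r$ and $E(R_n^2)\to q$. It states that
$\K_n\to Z$ and $(1/n)\sum_{i\le n}K_i^2\to Q$ a.s., and that
\begin{equation}\label{old}
\sqrt n\,(\K_n-Z)\longrightarrow\N(0,\sigma^2),\qquad
\sqrt n\,(\K_n-Z_n)\longrightarrow\N(0,\tau^2)\qquad\text{stably}.
\end{equation}
Here $Z_n$ is the conditional mean of $K_{n+1}$ given the past, and
\begin{equation}\label{var}
\sigma^2=\frac{2q-r^2}{r^2}\,(Q-Z^2),\qquad
\tau^2=\frac{q-r^2}{r^2}\,(Q-Z^2).
\end{equation}
The range $1/2\le\beta<1$ is covered only when all the weights equal $1$. The
authors observe that \eqref{old} can fail in this range, and leave open what
should replace it. They also mention $\beta>1$ as a case of possible interest.
We know of no later work on these two questions.

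This paper answers both, and determines how far the assumptions on the weights
can be relaxed. The sequence $(R_n)$ is allowed to have any joint law. In some
statements we require
\begin{equation}\label{C}
\frac1n\sum_{i=1}^nR_i\as r\qquad\text{and}\qquad
\frac1n\sum_{i=1}^nR_i^2\as q
\end{equation}
for finite, possibly random, $r$ and $q$. Condition \eqref{C} holds under the
assumptions of \cite[Theorem~8]{BCPR15}, and also for every stationary sequence
with $E(R_1^2)<\infty$. The results are as follows.

\begin{itemize}
\item[(i)] Let $\beta<1$. The limits $Z$ and $Q$ exist whatever the weights
are. Let $b_n$ be the conditional mean of $\K_n-Z$ given the weights. Either
$Q=Z^2$ and $Z$ is conditionally Poisson, or the law of $\K_n-Z-b_n$ is
asymptotically that of an explicit weighted sum of conditionally i.i.d.\
variables (Theorems~\ref{slln} and~\ref{main}).

\item[(ii)] Under \eqref{C}, for every $\beta<1$,
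\[
\sqrt n\,(\K_n-Z-b_n)\longrightarrow\N(0,\sigma^2)\qquad\text{stably},
\]
and there is a similar statement for $\K_n-Z_n$. For $0<\beta<1$, the sequence
$n^{1-\beta}b_n$ has an explicit limit $\kappa$, which vanishes only if $r=1$
(Theorem~\ref{gauss}).

\item[(iii)] For i.i.d.\ weights and $\beta<1$, the condition $E(R_1^2)<\infty$
cannot be weakened in (ii). If $R_1$ has tail index $\gamma\in(1,2)$, the rate
is $n^{1-1/\gamma}$ up to a slowly varying factor, and the limit is a mixture
of $\gamma$-stable laws (Theorems~\ref{iff} and~\ref{heavy}).

\item[(iv)] Under \eqref{C}, a central limit theorem also holds for every
$\beta\ge1$. Centered at its conditional mean given the weights, $\K_n$
converges a.s.\ if $\beta<2$, while its fluctuations diverge if $\beta\ge2$
(Theorem~\ref{large}).
\end{itemize}

As an application, Corollary~\ref{ci} gives confidence intervals for $Z$ which
are valid for all $\beta<1$ and involve no unknown parameter.

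Two comments place these results in the literature.

\emph{Related work.} Given the weights, a single dish evolves as a
time-dependent P\'olya urn. The criterion behind the alternative in (i) is, for
one urn, due to Pemantle \cite{PEM}; see also Sidorova \cite{SID}. Central
limit theorems for randomly reinforced urns are in \cite{AMS,BCPR11,ZHA}. In
particular, for two colors and i.i.d.\ reinforcements, Zhang \cite{ZHA} obtains
Gaussian limits under a moment of order $2+\epsilon$, and shows that the limit
proportion avoids $0$ and $1$ under a moment of order $1+\epsilon$.
Theorem~\ref{slln}(c) is an analogue of the latter fact. The centering $b_n$
has no counterpart in those urns, since it is caused by the arrival of new
dishes. Among recent papers, Aletti, Crimaldi and Ghiglietti \cite{ACG} study a
different modification of the IBP, with a mean-field interaction among dishes,
and Battiston and Cappello \cite{BC} give limit theorems for almost
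conditionally identically distributed sequences.

\emph{The method.} We start from the martingale decomposition used in
\cite{BCPR11,BCPR15}. We condition on all the weights, so that the drift
becomes nonrandom and can be subtracted exactly. The martingale central limit
theorem is then replaced by a term by term comparison of characteristic
functions, which applies equally well to non-Gaussian limits. This is
Lindeberg's replacement method, in a form close to the principle of
conditioning \cite{JAK}. The idea of comparing a dependent sequence with an
exchangeable one is found in \cite{ALD}, and stable laws arise from
heavy-tailed weights by the mechanism of Breiman \cite{BRE}.

\section{Preliminaries}

\subsection{Basic notation}

The underlying probability space is $(\Omega,\mathcal A,P)$. The letter $C$
denotes a finite constant which may change from line to line, and
$\overline x_n=(1/n)\sum_{k\le n}x_k$. We often use the inequality
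$|\prod_k u_k-\prod_k u_k'|\le\sum_k|u_k-u_k'|$, valid for complex numbers of
modulus at most $1$.

Suppose $x_k\ge0$ and $\overline x_n\to x<\infty$. Then
$\max_{k\le n}x_k=o(n)$, and summation by parts gives, for $p>0$,
\begin{equation}\label{abel}
\frac1{n^p}\sum_{k\le n}k^{p-1}x_k\to\frac xp,\qquad
\frac1{\log n}\sum_{k\le n}\frac{x_k}k\to x,\qquad
n^p\sum_{k>n}\frac{x_k}{k^{p+1}}\to\frac xp .
\end{equation}
The limits are unchanged if $x_k$ is multiplied by a factor tending to $1$. The
first and the third are also unchanged if $x_k$ is multiplied by
$\log k/\log n$.

\subsection{Bernoulli random measures}

Let $\nu=\nu_c+\sum_jp_j\delta_{x_j}$ be a finite Borel measure on
$\mathcal X$, with $\nu_c$ diffuse, the $x_j$ distinct and $p_j\le1$. The
notation $M\sim\operatorname{Be}P(\nu)$ means that $M$ is the sum of a Poisson
random measure with intensity $\nu_c$ and of $\sum_jB_j\delta_{x_j}$, where the
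$B_j$ are indicators with means $p_j$ and all these objects are independent.

The characteristic functions of centered Bernoulli and Poisson variables are
\[
f(p,t)=e^{-itp}(1-p+pe^{it}),\qquad g(\lambda,t)=\exp\{\lambda(e^{it}-1-it)\}.
\]
Since $|\partial_pf(p,t)|\le|e^{it}-1-it|+|t|\,|e^{it}-1|\le2t^2$, and since
the exponential is $1$-Lipschitz on the left half-plane,
\begin{equation}\label{lip}
|f(p,t)-f(p',t)|\le2t^2|p-p'|,\qquad |g(\lambda,t)-1|\le\lambda t^2
\qquad(t\in\mathbb R).
\end{equation}
Taylor's formula also gives
\begin{equation}\label{taylor}
\bigl|f(p,t)-e^{-p(1-p)t^2/2}\bigr|\le p|t|^3,\qquad
\bigl|g(\lambda,t)-e^{-\lambda t^2/2}\bigr|\le\lambda|t|^3\qquad(|t|\le1).
\end{equation}

\subsection{Stable convergence}

Let $\Phi$ be the characteristic function of a kernel, that is, of a random
probability measure on $\mathbb R^d$. Random vectors $X_n$ converge
\emph{stably} to this kernel if
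\[
E\bigl(I_He^{i\langle t,X_n\rangle}\bigr)\longrightarrow E\{I_H\Phi(t)\}
\qquad\text{for all }t\in\mathbb R^d\text{ and }H\in\mathcal A .
\]
In that case, $X_n$ converges stably jointly with any sequence which converges
in probability; see \cite[Chapter~3]{HH}. This notion is unrelated to that of a
$\gamma$-stable law. All our proofs of stable convergence rest on the next
inequality.

\begin{lem}\label{swap}
Let $(\HH_k:k\ge0)$ be a filtration and $(\Theta_k)$ an adapted real sequence
such that $\sum_k\Theta_k$ converges a.s. Fix $j$. Let $U$ and $\psi_k$, $k>j$,
be $\HH_j$-measurable and of modulus at most $1$, and suppose that
$\prod_{k>j}\psi_k$ converges a.s. Then
\[
\Bigl|E\Bigl\{U\Bigl(e^{i\sum_{k>j}\Theta_k}-\prod_{k>j}\psi_k\Bigr)
\Bigm|\HH_0\Bigr\}\Bigr|
\le\sum_{k>j}E\Bigl\{\bigl|E(e^{i\Theta_k}\mid\HH_{k-1})-\psi_k\bigr|
\Bigm|\HH_0\Bigr\}\qquad\text{a.s.}
\]
\end{lem}

\begin{proof}
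For $N>j$,
\[
e^{i\sum_{k=j+1}^N\Theta_k}-\prod_{k=j+1}^N\psi_k
=\sum_{k=j+1}^Ne^{i(\Theta_{j+1}+\dots+\Theta_{k-1})}
\,(e^{i\Theta_k}-\psi_k)\,\psi_{k+1}\cdots\psi_N .
\]
In the $k$th term, everything except $e^{i\Theta_k}$ is
$\HH_{k-1}$-measurable. Multiply by $U$, condition that term on $\HH_{k-1}$,
and let $N\to\infty$.
\end{proof}

\subsection{Heavy tails}\label{rv}

Let $\oF$ be the tail function of a positive random variable, and suppose that
it is regularly varying with index $-\gamma$, where $1<\gamma<2$. By Karamata's
theorem, as $y\to\infty$,
\begin{equation}\label{kar}
\int_y^\infty\oF(x)\,dx\sim\frac{y\oF(y)}{\gamma-1},\qquad
\int_0^yx\oF(x)\,dx\sim\frac{y^2\oF(y)}{2-\gamma}.
\end{equation}
By Potter's bounds and $\oF\le1$, for each $\epsilon>0$,
\begin{equation}\label{pot}
\oF(xy)/\oF(y)\le C\max(x^{-\gamma-\epsilon},x^{-\gamma+\epsilon})
\qquad(x>0,\ y\ge1).
\end{equation}
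If $n\oF(h_n)\to1$, then $(h_n)$ is regularly varying with index $1/\gamma$.
These facts are in \cite[Section~1.5]{BGT}. We also use the
Marcinkiewicz--Zygmund law: if $(R_n)$ is i.i.d.\ and $E|R_1|^p<\infty$ for
some $p\in(1,2)$, then $\oR_n-E(R_1)=o(n^{1/p-1})$ a.s.

\section{The model}

Let $m$ be a diffuse probability measure on $\mathcal X$, and let
\[
\alpha>0,\qquad\beta\in\mathbb R,\qquad c>-\min(\beta,1),\qquad
u>\max(\beta,0).
\]
The weights are real random variables $R_n\ge u$, with any joint law. Customer
$n$ is a random measure $M_n$, whose atoms are his dishes. Let $S_n$ be the set
of atoms of $M_1,\dots,M_n$, and put
\[
\RR=\sigma(R_1,R_2,\dots),\qquad
\F_n=\sigma(M_1,R_1,\dots,M_n,R_n),\qquad \HH_n=\F_n\vee\RR .
\]
With $W_n=c+\sum_{i\le n}R_i$ and
$\alpha_0=\alpha\Gamma(c+1)/\Gamma(c+\beta)$, define $\Lambda_0=\alpha$ and,
for $n\ge1$,
\[
\Lambda_n=\alpha_0\frac{\Gamma(W_n+\beta)}{\Gamma(W_n+1)},\qquad
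J_n(x)=\frac{\sum_{i\le n}R_iM_i\{x\}-\beta}{W_n}\quad(x\in S_n).
\]
Set $J_n(x)=0$ for $x\notin S_n$. The model is specified by
\begin{equation}\label{model}
M_{n+1}\mid\HH_n\sim
\operatorname{Be}P\Bigl(\Lambda_nm+\sum_{x\in S_n}J_n(x)\delta_x\Bigr)
\qquad(n\ge0).
\end{equation}

In \cite{BCPR15}, condition \eqref{model} is imposed with $\F_n$ instead of
$\HH_n$, and $R_{n+1}$ is independent of $\F_n\vee\sigma(M_{n+1})$ for each
$n$. The whole sequence $(R_k:k>n)$ is then independent of
$\F_n\vee\sigma(M_{n+1})$, so that \eqref{model} holds. Thus our model contains
that of \cite{BCPR15}. Under \eqref{model}, the conditional law of
$(M_1,\dots,M_n)$ given $\RR$ involves only $R_1,\dots,R_{n-1}$. Hence, if the
weights are independent, $(R_k:k>n)$ is independent of $\F_n$.

We write $P_*$ and $E_*$ for probability and expectation given $\RR=\HH_0$. To
work under $P_*$ is to regard the weights as fixed numbers. Dishes are numbered
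in order of appearance, and $\sum_x$ runs over $\bigcup_nS_n$. Let
\[
K_n=M_n(\mathcal X),\qquad L_n=\operatorname{card}(S_n),\qquad
N_n=L_n-L_{n-1},\qquad L=\sup_nL_n,
\]
\[
A_n=\sum_xJ_n(x),\qquad v_n=\sum_xJ_n(x)\{1-J_n(x)\},\qquad
Z_n=A_n+\Lambda_n=E(K_{n+1}\mid\F_n).
\]
The innovations due to old dishes, to new dishes and to all dishes are
\[
\eta_n=K_n-N_n-A_{n-1},\qquad\zeta_n=N_n-\Lambda_{n-1},\qquad
\xi_n=\eta_n+\zeta_n=K_n-Z_{n-1}.
\]
Given $\HH_{n-1}$, the variables $\eta_n$ and $\zeta_n$ are independent and
centered, with variances $v_{n-1}$ and $\Lambda_{n-1}$. Finally, we need the
following functions of the weights:
\[
\rho_n=\frac{R_n}{W_n},\qquad\pi_n=\frac{R_n-\beta}{W_n},\qquad
\mu_n=\sum_{k=1}^n\pi_k\Lambda_{k-1},\qquad z_n=\mu_n+\Lambda_n .
\]
Note that $0<\pi_n<1$ for all $n$, and $\rho_n<1$ for $n\ge2$. With
$w=\min(u,c+u)>0$, and by Stirling's formula,
\begin{equation}\label{stir}
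W_n\ge wn\qquad\text{and}\qquad
\Lambda_n=\alpha_0W_n^{\beta-1}\{1+O(1/W_n)\}\qquad(n\ge1),
\end{equation}
where the implied constant is nonrandom. Whenever $\oR_n\to r$ a.s., we let
\begin{equation}\label{kappa}
\ell=\alpha_0r^{\beta-1}\qquad\text{and, if }\beta\ne1,\qquad
\kappa=\frac{\ell\,(1-r)}{r\,(1-\beta)} .
\end{equation}

\begin{lem}\label{struct}
For every $\beta$, the following hold under $P_*$.
\begin{itemize}
\item[(a)] The $N_j$ are independent, with $N_j\sim\Poi(\Lambda_{j-1})$, and
given them the dishes evolve independently. If $x$ appears at time $j$, then
$(J_n(x):n\ge j)$ is a martingale with
\begin{equation}\label{urn}
J_j(x)=\pi_j,\qquad J_n(x)-J_{n-1}(x)=\rho_n\bigl(M_n\{x\}-J_{n-1}(x)\bigr)
\quad(n>j).
\end{equation}
Moreover, $K_n\sim\Poi(z_{n-1})$.
\item[(b)] Let $\Delta_k=\rho_k\eta_k+\pi_k\zeta_k
=\rho_k\xi_k-\beta\zeta_k/W_k$ and $T_n=\sum_{k\le n}\Delta_k$. Then
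$T_n=A_n-\mu_n=Z_n-z_n$ and
\begin{equation}\label{dec}
\K_n-E_*(\K_n)=\frac1n\sum_{k=1}^n(\xi_k+T_{k-1})
=\frac1n\sum_{k=1}^n(\xi_k-k\Delta_k)+T_n .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Under $P_*$, the $\Lambda_n$ are constants and $J_n(x)$ depends only on the
history of $x$. Thus the independence statements follow from \eqref{model}, and
\eqref{urn} follows from the definition of $J_n$. By the martingale property,
customer $n$ takes a dish which appeared at time $j<n$ with probability
$\pi_j$. By Poisson thinning, $K_n\sim\Poi(\mu_{n-1}+\Lambda_{n-1})$.

Summing \eqref{urn} over $x$ gives $A_n-A_{n-1}=\rho_n\eta_n+\pi_nN_n$, so that
$A_n-\mu_n=T_n$. Hence $K_k-z_{k-1}=\xi_k+T_{k-1}$, and \eqref{dec} follows by
summation.
\end{proof}

\section{Almost sure behavior of $\K_n$ for $\beta<1$}

In this section and the next, $\beta<1$. We first study the conditional means.

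\begin{lem}\label{bias}
There is a nonrandom $C$ such that
\begin{equation}\label{tail}
\Lambda_n+\sum_{k>n}\pi_k\Lambda_{k-1}\le C(n+1)^{\beta-1}\qquad(n\ge0).
\end{equation}
Hence $(z_n)$ is uniformly bounded and converges to
$z=\sum_k\pi_k\Lambda_{k-1}$. Define
\[
e_n=z_n-z,\qquad b_n=\frac1n\sum_{k=0}^{n-1}e_k=E_*(\K_n)-z .
\]
If $\beta<1/2$, then $\sqrt n\,(|e_n|+|b_n|)\to0$. If $0<\beta<1$ and
$\oR_n\to r<\infty$ a.s., then
\begin{equation}\label{bn}
e_n=\{\beta\kappa+o(1)\}\,n^{\beta-1},\qquad
b_n=\{\kappa+o(1)\}\,n^{\beta-1}\qquad\text{a.s.}
\end{equation}
If also $\oR_n-r=O(n^{-\epsilon})$ a.s., with $0<\epsilon<\beta$, then both
terms $o(1)$ are $O(n^{-\epsilon})$.
\end{lem}

\begin{proof}
We have $\pi_k\le(1+|\beta|/u)\rho_k$ and $1-y\le C(1-y^{1-\beta})$ on $[0,1]$.
Taking $y=W_{k-1}/W_k=1-\rho_k$ and using \eqref{stir},
\[
\pi_k\Lambda_{k-1}\le C\rho_kW_{k-1}^{\beta-1}
\le C\bigl(W_{k-1}^{\beta-1}-W_k^{\beta-1}\bigr)\qquad(k\ge2).
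\]
The sum telescopes, and \eqref{tail} follows. Since
$e_n=\Lambda_n-\sum_{k>n}\pi_k\Lambda_{k-1}$, this also settles the case
$\beta<1/2$.

If $\oR_n\to r$, then $\Lambda_n\sim\ell n^{\beta-1}$ and
$\pi_k\Lambda_{k-1}\sim(\ell/r)(R_k-\beta)k^{\beta-2}$. By \eqref{abel},
\[
n^{1-\beta}e_n\longrightarrow\ell-\frac{\ell\,(r-\beta)}{r\,(1-\beta)}
=\beta\kappa .
\]
If $\oR_n-r=O(n^{-\epsilon})$, the two equivalences above have relative errors
$O(n^{-\epsilon})$ and $O(k^{-\epsilon})$. Summation by parts gives
\[
\sum_{k>n}(R_k-\beta)k^{\beta-2}\{1+O(k^{-\epsilon})\}
=\frac{r-\beta}{1-\beta}\,n^{\beta-1}+O(n^{\beta-1-\epsilon}).
\]
This proves the claims on $e_n$. Those on $b_n$ follow by averaging, because
$\beta>0$ and $\epsilon<\beta$.
\end{proof}

Being a bounded martingale, $J_n(x)$ has an a.s.\ limit $J(x)$. Define
\[
Z=\sum_xJ(x),\qquad V=\sum_xJ(x)\{1-J(x)\},\qquad Q=Z^2+V,
\]
\[
D_n=\Lambda_n+\sum_x|J_n(x)-J(x)| .
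\]

\begin{thm}\label{slln}
Let $\beta<1$, with no further assumption on the weights.
\begin{itemize}
\item[(a)] Almost surely, $E_*(Z)=z$, $D_n\to0$, $E_*(D_n)\to0$ and
\[
Z_n\to Z,\qquad\K_n\to Z,\qquad\frac1n\sum_{i=1}^nK_i^2\to Q .
\]
\item[(b)] On the event $\{\sum_k\rho_k^2<\infty\}$, one has $E_*(V)>0$ a.s. On
its complement, $V=0$ a.s.\ and $Z$ has law $\Poi(z)$ under $P_*$.
\item[(c)] If $\sup_n(1/n)\sum_{k\le n}R_k^p<\infty$ a.s.\ for some $p>1$, then
$\sum_k\rho_k^2<\infty$ and $\{V>0\}=\{L>0\}$ a.s. In this case, $P(V>0)=1$ if
$\beta\ge0$, and $0<P(V>0)<1$ if $\beta<0$.
\end{itemize}
\end{thm}

\begin{proof}
We work under $P_*$.

(a) Lemma~\ref{struct}(a) gives $E_*(Z)=\sum_j\pi_j\Lambda_{j-1}=z$. The
sequence $(A_n)$ is a nonnegative submartingale with $E_*(A_n)=\mu_n\uparrow z$,
so it has an a.s.\ limit $A$. By Fatou's lemma, $Z\le A$ and $E_*(A)\le z$.
Thus $A=Z$ a.s. Next,
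\[
D_n=\Lambda_n+A_n-Z+2\sum_x\{J(x)-J_n(x)\}^+ .
\]
The last sum is at most $Z$, and it tends to $0$ by dominated convergence.
Hence $D_n\to0$ and $E_*(D_n)\to0$. It follows that
\[
E(K_{n+1}\mid\HH_n)=Z_n\to Z,\qquad
E(K_{n+1}^2\mid\HH_n)=Z_n^2+v_n+\Lambda_n\to Q .
\]
The $K_n$ are Poisson with bounded means, so $\sup_nE_*(K_n^4)<\infty$. The
strong law for martingale differences bounded in $L^2$ now gives the two
remaining limits.

(b) By \eqref{urn}, the mean of $J_n(x)\{1-J_n(x)\}$ is multiplied by
$1-\rho_n^2$ at step $n$. Therefore
\[
E_*(V)=\sum_j\Lambda_{j-1}\,\pi_j(1-\pi_j)\prod_{k>j}(1-\rho_k^2),
\]
which is positive if and only if $\sum_k\rho_k^2<\infty$. If it vanishes, each
$J(x)$ is an indicator, and $Z$ is Poisson by thinning.

(c) We may assume $p\le2$. In this part, $C$ may depend on the weights. We have
$W_n\le Cn$ and, summing over dyadic blocks,
$\sum_{k>n}\rho_k^p\le Cn^{1-p}$. In particular, $\sum_k\rho_k^2<\infty$.

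Fix a dish $x$ and consider times $n$ such that $x\in S_n$. Let $G_n$ stand for
either $J_n(x)$ or $1-J_n(x)$, and let $G=\lim_nG_n$. Then
\[
G_n\ge\frac{\min(u-\beta,c+\beta)}{W_n}\ge\frac1{Cn},\qquad
E\bigl(|G_k-G_{k-1}|^p\mid\HH_{k-1}\bigr)\le2\rho_k^p\,G_{k-1}\quad(k>n).
\]
By Burkholder's inequality \cite[Theorem~2.10]{HH} and $p\le2$,
\[
E\bigl(|G-G_n|^p\mid\HH_n\bigr)
\le C\sum_{k>n}E\bigl(|G_k-G_{k-1}|^p\mid\HH_n\bigr)
\le Cn^{1-p}G_n\le CG_n^p .
\]
Thus $E(G^p\mid\HH_n)\le CG_n^p$, and H\"older's inequality gives
\[
G_n=E(G\mid\HH_n)\le CG_n\,P(G>0\mid\HH_n)^{1-1/p}.
\]
Hence $P(G>0\mid\HH_n)$ is bounded away from $0$, and $G>0$ a.s.\ by L\'evy's
zero-one law. So $0<J(x)<1$ for every dish, and $\{V>0\}=\{L>0\}$ a.s. Finally,
$P_*(L=0)=\exp(-\sum_n\Lambda_n)$. Since $wn\le W_n\le Cn$, the series diverges
if and only if $\beta\ge0$.
\end{proof}

Part (c) amends a detail of \cite[Theorem~8]{BCPR15}, where $Q>Z^2$ a.s.\ is
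stated for negative $\beta$ too. For such $\beta$, there is a positive
probability that no dish is ever taken, and then $Q=Z=0$.

\section{Limit distribution of $\K_n$ for $\beta<1$}

\subsection{The results}

Split $\K_n-Z-b_n$ as $X_n+Y_n$, where
\[
X_n=\K_n-Z_n-(b_n-e_n),\qquad Y_n=Z_n-Z-e_n .
\]
Consider an ideal customer who takes each dish $x$ independently with
probability $J(x)$. His number of dishes, once centered, has variance $V$ and
characteristic function
\[
\phi(t)=\prod_xf(J(x),t).
\]
Both $V$ and $\phi$ are random. Define also
\[
a_{n,k}=\begin{cases}(1-k\rho_k)/n,&k\le n,\\ -\rho_k,&k>n,\end{cases}
\qquad\qquad s_n^2=\frac1n+\sum_{k\ge1}a_{n,k}^2 .
\]
The next theorem says that, on the scale $s_n$, the variable $\K_n-Z-b_n$
behaves as $\sum_ka_{n,k}\xi_k^*$, where the $\xi_k^*$ are conditionally
i.i.d.\ with characteristic function $\phi$.

\begin{thm}\label{main}
Suppose $\beta<1$ and $\sum_k\rho_k^2<\infty$ a.s. Let $d_n>0$ be
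$\RR$-measurable and such that $(d_ns_n)$ is tight; for instance, $d_n=1/s_n$.
Then, for all $s,t\in\mathbb R$ and $H\in\mathcal A$,
\[
E_*\Bigl\{I_H\Bigl(e^{id_n(sX_n+tY_n)}
-\prod_{k\le n}\phi(sd_na_{n,k})\prod_{k>n}\phi(td_na_{n,k})\Bigr)\Bigr\}\inP0 .
\]
\end{thm}

Conditioning on an event of $\RR$ preserves \eqref{model}. So
Theorem~\ref{main} always applies on $\{\sum_k\rho_k^2<\infty\}$. By
Theorem~\ref{slln}(b), it leaves out only those weights for which $Q=Z^2$ a.s.
We do not investigate the rate of convergence in that degenerate case.

To find a limit distribution, it now suffices to evaluate a product. We begin
with Gaussian limits.

\begin{thm}\label{gauss}
Suppose $\beta<1$ and \eqref{C}. Let $\sigma^2,\tau^2,\kappa$ be given by
\eqref{var} and \eqref{kappa}. Then $\sqrt n\,(X_n,Y_n)$ converges stably to
$\N(0,\tau^2)\times\N(0,\sigma^2-\tau^2)$. In particular,
\[
\sqrt n\,(\K_n-Z-b_n)\longrightarrow\N(0,\sigma^2)\qquad\text{stably},
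\]
and $\sigma^2>0$ a.s.\ on $\{L>0\}$. Without the centering $b_n$,
\begin{align*}
\sqrt n\,(\K_n-Z)&\longrightarrow\N(0,\sigma^2)\quad\text{stably}
&&\text{if }\beta<1/2,\\
\sqrt n\,(\K_n-Z)&\longrightarrow\N(\kappa,\sigma^2)\quad\text{stably}
&&\text{if }\beta=1/2,\\
n^{1-\beta}(\K_n-Z)&\inP\kappa&&\text{if }1/2<\beta<1 .
\end{align*}
If $\beta\le1/2$, or if $\oR_n-r=O(n^{-\epsilon})$ a.s.\ for some
$\epsilon>\beta-1/2$, then
\begin{equation}\label{explicit}
\sqrt n\,(\K_n-Z-\kappa n^{\beta-1})\longrightarrow\N(0,\sigma^2)
\qquad\text{stably}.
\end{equation}
The last four limits remain true with $Z_n$, $\tau^2$, $(1-\beta)\kappa$ in
place of $Z$, $\sigma^2$, $\kappa$.
\end{thm}

For $\beta<1/2$, this gives \eqref{old} without boundedness or independence. If
$R_n=1$ for all $n$, then $\pi_k\Lambda_{k-1}=\Lambda_{k-1}-\Lambda_k$, so that
$e_n=b_n=0$ and \eqref{old} holds for all $\beta<1$. Thus both cases of
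\cite[Theorem~8]{BCPR15} are recovered.

For i.i.d.\ weights, the moment assumption in Theorem~\ref{gauss} is the best
possible.

\begin{thm}\label{iff}
Suppose $\beta<1$ and $(R_n)$ is i.i.d. The following are equivalent:
\begin{itemize}
\item[(a)] $E(R_1^2)<\infty$;
\item[(b)] $P(Q>Z^2)>0$, and $\sqrt n\,(\K_n-Z-b_n')$ is tight for some
$\RR$-measurable variables $b_n'$.
\end{itemize}
Under these conditions, \eqref{explicit} holds.
\end{thm}

For heavy-tailed weights, both the rate and the limit change.

\begin{thm}\label{heavy}
Suppose $\beta<1$, $(R_n)$ is i.i.d., and $\oF(x)=P(R_1>x)$ is regularly
varying with index $-\gamma$, where $1<\gamma<2$. Let $r=E(R_1)$, take $h_n$
with $n\oF(h_n)\to1$, and define
\[
\Psi(t)=\gamma\int_0^\infty\{\phi(-tx)-1\}\,x^{-\gamma-1}\,dx .
\]
Then $(rn/h_n)(X_n,Y_n)$ converges stably to the kernel with characteristic
function $\exp\{\Psi(s)+\Psi(t)/(\gamma-1)\}$. Moreover,
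\[
\frac{rn}{h_n}\,\bigl(\K_n-Z-\kappa n^{\beta-1}\bigr)
\]
converges stably to the kernel with characteristic function
$\exp\{\gamma\Psi(t)/(\gamma-1)\}$.
\end{thm}

By the L\'evy--Khintchine formula, $e^\Psi$ is the characteristic function of a
centered $\gamma$-stable law. This law is nondegenerate on $\{V>0\}$, which
a.s.\ equals $\{L>0\}$. The term $\kappa n^{\beta-1}$ is negligible if
$\beta<1/\gamma$, and it dominates the fluctuations if $\beta>1/\gamma$ and
$r\ne1$.

We finally turn to inference. In \cite{BCPR15}, intervals for $Z$ are centered
at $\K_n$ and based on
\[
\widehat\sigma_n^2=\Bigl\{\frac{(2/n)\sum_{i\le n}R_i^2}{\oR_n^2}-1\Bigr\}
\Bigl\{\frac1n\sum_{i\le n}K_i^2-\K_n^2\Bigr\}.
\]
By Theorem~\ref{gauss}, their coverage would tend to $0$ if $\beta>1/2$ and
$r\ne1$. The center can be corrected from the data. Let
\[
\widehat\beta_n=\log_2\frac{1+L_n}{1+L_{\lfloor n/2\rfloor}},\qquad
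\widehat b_n=\frac{\widehat\beta_n}{1-\widehat\beta_n}\,
\frac{1-\oR_n}{\oR_n}\,\frac{L_n}n,
\]
with $\widehat b_n=0$ if $\widehat\beta_n=1$.

\begin{cor}\label{ci}
If $\beta<1$ and $(R_n)$ is i.i.d.\ with $E(R_1^2)<\infty$, then, for each
$y>0$,
\[
P\bigl(|\K_n-\widehat b_n-Z|\le y\,\widehat\sigma_n/\sqrt n\bigm|L>0\bigr)
\longrightarrow\N(0,1)[-y,y].
\]
\end{cor}

\subsection{The proofs}

The conditional characteristic function of $\xi_{n+1}$ given $\HH_n$ is
\[
\phi_n(t)=g(\Lambda_n,t)\prod_xf(J_n(x),t),
\]
and it is $\F_n$-measurable. By \eqref{lip},
\begin{equation}\label{key}
|\phi_n(t)-\phi(t)|\le2t^2D_n\qquad\text{for all }t\in\mathbb R .
\end{equation}
Since \eqref{key} is not restricted to small $t$, we shall not need the
individual summands to be uniformly negligible.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Reduction to a weighted sum.} We have $T_n=Z_n-z_n\to Z-z$, so that
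$Y_n=-\sum_{k>n}\Delta_k$. Together with \eqref{dec}, this gives
\[
X_n=\sum_{k\le n}a_{n,k}\xi_k+\frac\beta n\sum_{k\le n}\frac{k\zeta_k}{W_k},
\qquad
Y_n=\sum_{k>n}a_{n,k}\xi_k+\beta\sum_{k>n}\frac{\zeta_k}{W_k}.
\]
The series converge a.s., as martingales bounded in $L^2(P_*)$, because
$E_*(\zeta_k^2)\le E_*(\xi_k^2)\le z_{k-1}\le C$. By \eqref{stir} and
\eqref{tail}, the two terms containing the $\zeta_k$ have second moments at
most
\[
\frac C{n^2}\sum_{k\le n}k^{\beta-1}+C\sum_{k>n}k^{\beta-3}=o(1/n).
\]
Also, $d_n/\sqrt n\le d_ns_n$ is tight. Put $t_{n,k}=sd_na_{n,k}$ for $k\le n$
and $t_{n,k}=td_na_{n,k}$ for $k>n$. Then
\[
d_n(sX_n+tY_n)-\sum_kt_{n,k}\xi_k\inP0 .
\]
It is therefore enough to prove that $E|E_*(I_H\Gamma_{n,0})|\to0$, where
\[
\Gamma_{n,j}=\exp\Bigl(i\sum_{k>j}t_{n,k}\xi_k\Bigr)-\prod_{k>j}\phi(t_{n,k}).
\]
The product converges, since $|\phi(t)-1|\le Vt^2/2$.

\emph{Replacement of the summands.} The variables $B_n=\sum_kt_{n,k}^2$ are
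tight. For fixed $k$, we have $t_{n,k}\inP0$ because $d_n/n\inP0$. Hence
$E|\Gamma_{n,0}-\Gamma_{n,j}|\to0$ for fixed $j$. Let
\[
U_j=P(H\mid\HH_j),\qquad U_\infty=\lim_jU_j,\qquad
\epsilon_j=\sup_{k\ge j}E_*(D_k).
\]
Apply Lemma~\ref{swap} with $U=U_j$, $\Theta_k=t_{n,k}\xi_k$ and
$\psi_k=\phi_j(t_{n,k})$. By \eqref{key}, its right-hand side is at most
$4\epsilon_jB_n$. Replacing $\phi_j$ by $\phi$ in the product costs at most
$2\epsilon_jB_n$ more. Thus
$|E_*(U_j\Gamma_{n,j})|\le\min(2,6\epsilon_jB_n)$. Since $\Gamma_{n,0}$ is
measurable with respect to $\bigvee_k\HH_k$, it follows that
\[
\limsup_nE|E_*(I_H\Gamma_{n,0})|
\le2E|U_\infty-U_j|+\sup_nE\{\min(2,6\epsilon_jB_n)\}.
\]
By Theorem~\ref{slln}(a), $\epsilon_j\to0$ a.s. As $(B_n)$ is tight, the
right-hand side tends to $0$ when $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gauss}]
We have $k\rho_k\sim R_k/r$. By \eqref{C} and \eqref{abel}, a.s.,
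\begin{equation}\label{sums}
n\sum_{k\le n}a_{n,k}^2=\frac1n\sum_{k\le n}(1-k\rho_k)^2\to\frac q{r^2}-1,
\qquad n\sum_{k>n}a_{n,k}^2\to\frac q{r^2}.
\end{equation}
Since $R_k=o(\sqrt k)$, we also have
\begin{equation}\label{small}
\sqrt n\,\sup_k|a_{n,k}|\le\frac1{\sqrt n}
+\sup_k\frac{\sqrt n\,R_k}{w\max(k,n)}\as0 .
\end{equation}
Take $d_n=\sqrt n$ in Theorem~\ref{main}. Since $\phi(t)=1-Vt^2/2+o(t^2)$ as
$t\to0$, the product appearing there converges a.s.\ to
\[
\exp\Bigl\{-\frac V2\Bigl(\frac{q-r^2}{r^2}\,s^2+\frac q{r^2}\,t^2\Bigr)\Bigr\}.
\]
As $V=Q-Z^2$, this proves the joint convergence. Moreover, $\sigma^2\ge V$, and
Theorem~\ref{slln}(c) applies with $p=2$. The other claims follow from
Lemma~\ref{bias} and the identities
\[
\K_n-Z=X_n+Y_n+b_n,\qquad\K_n-Z_n=X_n+b_n-e_n .
\]
For \eqref{explicit} with $\beta>1/2$, first decrease $\epsilon$ so that
$\beta-1/2<\epsilon<\beta$.
\end{proof}

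\begin{proof}[Proof of Theorem~\ref{iff}]
Under (a), condition \eqref{C} holds and $\oR_n-r=O(n^{-\epsilon})$ a.s.\ for
every $\epsilon<1/2$. So (b) and \eqref{explicit} follow from
Theorems~\ref{slln}(c) and~\ref{gauss}.

Now assume (b) and $E(R_1^2)=\infty$. The event $\{\sum_k\rho_k^2<\infty\}$ has
positive probability by Theorem~\ref{slln}(b), and it is invariant under finite
permutations of the weights. By the Hewitt--Savage law it has probability $1$.
Hence Theorem~\ref{main} applies, and $E_*(e^{-V/8})<1$ a.s.

For each $y>0$, the Cauchy--Schwarz inequality gives
\[
W_n\le|c|+ny+\Bigl(\sum_{k\le n}I_{\{R_k>y\}}\Bigr)^{1/2}
\Bigl(\sum_{k\le n}R_k^2\Bigr)^{1/2}.
\]
Since $(1/n)\sum_{k\le n}R_k^2\to\infty$ a.s., we get
$\limsup_nW_n^2/(n\sum_{k\le n}R_k^2)\le P(R_1>y)$ a.s. As $y$ is arbitrary,
\[
\omega_n:=\frac n{2W_{2n}^2}\sum_{k\le2n}R_k^2\as\infty .
\]
Let $H_n=\{\sum_{n<k\le2n}R_k^2\ge\sum_{k\le n}R_k^2\}$. Then $H_n\in\RR$, and
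$P(H_n)\ge1/2$ by symmetry. On $H_n$, we have
$ns_n^2\ge n\sum_{n<k\le2n}\rho_k^2\ge\omega_n$. So (b) implies
$I_{H_n}(\K_n-Z-b_n')/s_n\inP0$. An $\RR$-measurable shift does not change the
modulus of a characteristic function under $P_*$. Therefore
\begin{equation}\label{one}
E\Bigl\{I_{H_n}\Bigl(1-\bigl|E_*\bigl(e^{i(X_n+Y_n)/s_n}\bigr)\bigr|\Bigr)\Bigr\}
\longrightarrow0 .
\end{equation}

On the other hand, $|f(p,t)|^2=1-2p(1-p)(1-\cos t)$, so that
$|\phi(t)|\le e^{-Vt^2/4}$ for $|t|\le1$. On $H_n\cap\{\omega_n\ge2\}$, we have
$\sum_ka_{n,k}^2/s_n^2\ge1/2$, and thus
$\prod_k|\phi(a_{n,k}/s_n)|\le e^{-V/8}$. By Theorem~\ref{main} with
$d_n=1/s_n$ and by \eqref{one},
\[
E\bigl\{I_{H_n}\bigl(1-E_*(e^{-V/8})\bigr)\bigr\}\longrightarrow0 .
\]
This is impossible, because $P(H_n)\ge1/2$ and $E_*(e^{-V/8})<1$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{heavy}]
Theorem~\ref{slln}(c) applies with any $p\in(1,\gamma)$, so
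$\sum_k\rho_k^2<\infty$ a.s. Let $d_n=rn/h_n$ and $y_{n,k}=\min(1,n/k)/h_n$. By
regular variation, comparison of the series with an integral, and \eqref{kar},
for each $t>0$,
\begin{equation}\label{rvs}
\sum_{k\le n}\oF\Bigl(\frac1{ty_{n,k}}\Bigr)\to t^\gamma,\qquad
\sum_{k>n}\oF\Bigl(\frac1{ty_{n,k}}\Bigr)
=\frac{nt}{h_n}\int_{h_n/t}^\infty\oF(x)\,dx+o(1)\to\frac{t^\gamma}{\gamma-1}.
\end{equation}

\emph{The coefficients.} By \eqref{kar},
$E\{\min(1,y^2R_1^2)\}\le C\oF(1/y)$ for $0<y\le1$. Hence, for each $x>0$,
\[
\limsup_nP\Bigl(\sum_ky_{n,k}^2R_k^2>x^2\Bigr)
\le\limsup_n\sum_kE\{\min(1,y_{n,k}^2R_k^2/x^2)\}\le Cx^{-\gamma}.
\]
So the a.s.\ finite variables $\sum_ky_{n,k}^2R_k^2$ are tight. Next,
\[
d_na_{n,k}=\frac r{h_n}I_{\{k\le n\}}-\frac{rk}{W_k}\,y_{n,k}R_k .
\]
Here $n/h_n^2\to0$, $rk/W_k\to1$ a.s., and $y_{n,k}\to0$ for fixed $k$. It
follows that
\begin{equation}\label{close}
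\sum_k(d_na_{n,k}+y_{n,k}R_k)^2\inP0,
\end{equation}
and that $(d_ns_n)$ is tight.

Let $t_{n,k}=sy_{n,k}$ for $k\le n$ and $t_{n,k}=ty_{n,k}$ for $k>n$. For
square summable real sequences $(x_k)$ and $(x_k')$,
\[
\Bigl|\prod_k\phi(x_k)-\prod_k\phi(x_k')\Bigr|^2\le V\sum_k(x_k-x_k')^2,
\]
as one sees by writing the products as means of $\exp(i\sum_kx_k\xi_k^*)$ and
$\exp(i\sum_kx_k'\xi_k^*)$. By Theorem~\ref{main} and \eqref{close}, the joint
convergence thus reduces to
\begin{equation}\label{goal}
E\Bigl\{I_H\prod_k\phi(-t_{n,k}R_k)\Bigr\}\longrightarrow
E\bigl\{I_H\,e^{\Psi(s)+\Psi(t)/(\gamma-1)}\bigr\}.
\end{equation}

\emph{Evaluation of the product.} The function $\phi$ depends on all the
weights, so we first work with $\phi_j$ for fixed $j$. Define $\Psi_j$ as
$\Psi$, with $\phi_j$ in place of $\phi$, and let
$\chi(y)=\int\phi_j(-yx)\,P(R_1\in dx)$. Since $(R_k:k>j)$ is independent of
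$\F_j$,
\begin{equation}\label{chi}
E\Bigl\{\prod_{k>j}\phi_j(-t_{n,k}R_k)\Bigm|\F_j\Bigr\}
=\prod_{k>j}\chi(t_{n,k}).
\end{equation}
The law with characteristic function $\phi_j$ is centered and has finite
variance. Hence $|\phi_j'(x)|\le C\min(1,|x|)$ with a random $C$. By Fubini's
theorem, \eqref{pot} and dominated convergence, as $y\downarrow0$,
\[
\frac{\chi(y)-1}{\oF(1/y)}
=-\int_0^\infty\phi_j'(-x)\frac{\oF(x/y)}{\oF(1/y)}\,dx
\longrightarrow-\int_0^\infty\phi_j'(-x)\,x^{-\gamma}\,dx=\Psi_j(1).
\]
The last equality is an integration by parts. By conjugation,
$\{\chi(-y)-1\}/\oF(1/y)\to\Psi_j(-1)$. Also,
$\Psi_j(\pm t)=t^\gamma\Psi_j(\pm1)$ for $t>0$. By \eqref{rvs}, the terms
$\chi(t_{n,k})-1$ are uniformly small, the sum of their moduli is bounded in
$n$, and their sum tends to $\Psi_j(s)+\Psi_j(t)/(\gamma-1)$. Thus \eqref{chi}
converges a.s.\ to the exponential of this limit.

The first $j$ factors $\phi_j(-t_{n,k}R_k)$ tend to $1$. We have therefore
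proved \eqref{goal} with $P(H\mid\F_j)$, $\phi_j$, $\Psi_j$ in place of $I_H$,
$\phi$, $\Psi$. Now let $j\to\infty$. By \eqref{key},
\[
\sup_nE\Bigl|\prod_k\phi_j(-t_{n,k}R_k)-\prod_k\phi(-t_{n,k}R_k)\Bigr|
\le\sup_nE\Bigl\{\min\Bigl(2,2D_j\sum_kt_{n,k}^2R_k^2\Bigr)\Bigr\}
\longrightarrow0 .
\]
The bound $|\phi_j(x)-\phi(x)|\le\min(2,2x^2D_j)$ also gives
$\Psi_j\to\Psi$ a.s. Finally, $P(H\mid\F_j)\to P(H\mid\bigvee_k\F_k)$ in $L^1$.
This proves \eqref{goal}.

\emph{The centering.} It remains to show that
$d_n(b_n-\kappa n^{\beta-1})\to0$ a.s. For $\beta<1/2$, both $b_n$ and
$n^{\beta-1}$ are $o(n^{-1/2})$, while $d_n=o(\sqrt n)$. For $\beta\ge1/2$,
choose
\[
\max(0,\beta-1/\gamma)<\epsilon<1-1/\gamma .
\]
Then $\epsilon<\beta$, and $\oR_n-r=O(n^{-\epsilon})$ a.s.\ by the
Marcinkiewicz--Zygmund law. Lemma~\ref{bias} gives
$d_n(b_n-\kappa n^{\beta-1})=O(n^{\beta-\epsilon}/h_n)\to0$.
\end{proof}

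\begin{proof}[Proof of Corollary~\ref{ci}]
By Theorem~\ref{slln}, $\widehat\sigma_n^2\to\sigma^2$ a.s., and $\sigma^2>0$
a.s.\ on $\{L>0\}$. In view of \eqref{explicit}, we only have to check that
$\sqrt n\,(\widehat b_n-\kappa n^{\beta-1})\inP0$. Under $P_*$, the variable
$L_n$ is Poisson with mean $\sum_{k<n}\Lambda_k$, and
$\Lambda_k\sim\ell k^{\beta-1}$.

If $\beta<1/2$, it follows that $L_n/\sqrt n\inP0$ and
$\widehat\beta_n\inP\max(\beta,0)$, which is enough. (For $\beta<0$, the
sequence $L_n$ is eventually constant.)

If $\beta\ge1/2$, take $\epsilon\in(\beta-1/2,\beta/2)$. Since $\epsilon<1/2$,
we have $E_*(L_n)=(\ell/\beta)n^\beta\{1+O(n^{-\epsilon})\}$ a.s. Since
$\epsilon<\beta/2$, Chebyshev's inequality gives
$L_n=(\ell/\beta)n^\beta\{1+O_P(n^{-\epsilon})\}$. Hence
$\widehat\beta_n=\beta+O_P(n^{-\epsilon})$ and
$\widehat b_n=\kappa n^{\beta-1}+O_P(n^{\beta-1-\epsilon})$, where
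$\beta-1-\epsilon<-1/2$.
\end{proof}

\section{Limit distribution of $\K_n$ for $\beta\ge1$}

\subsection{The result}

Let $\beta\ge1$ and assume \eqref{C}. Then $r\ge u>\beta$. For $\beta>1$, put
\[
\theta=\frac{r-\beta}{r\,(\beta-1)},\qquad
\omega=\frac{\theta q+q-2\beta r+\beta^2}{r^2}.
\]
Both are positive, because $q\ge r^2$. By \eqref{abel} and \eqref{stir}, a.s.,
\begin{equation}\label{growth}
\Lambda_n\sim\ell n^{\beta-1},\qquad
\mu_n\sim\begin{cases}\alpha(1-1/r)\log n,&\beta=1,\\
\theta\ell\,n^{\beta-1},&\beta>1.\end{cases}
\end{equation}
So $E_*(\K_n)=(1/n)\sum_{k<n}z_k$ now diverges. It is equivalent to
$\alpha(1-1/r)\log n$ if $\beta=1$, and to $\kappa n^{\beta-1}$ if $\beta>1$,
with $\kappa$ still given by \eqref{kappa}. Define $d_n$ and $\sigma_\beta^2$
by the following table.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c}
&d_n&\sigma_\beta^2\\ \hline
\beta=1&\sqrt{n/\log n}&\alpha\,\dfrac{r-1}r\,\dfrac{2q-r^2}{r^2}\\
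1<\beta<2&n^{1-\beta/2}&
\dfrac\ell\beta\Bigl(1+\theta-2\beta\theta+\dfrac{2\omega}{2-\beta}\Bigr)\\
\beta=2&1/\sqrt{\log n}&\ell\,\omega\\
\beta>2&n^{1-\beta/2}&
\dfrac\ell\beta\Bigl(1+\theta+\dfrac{2\beta\theta}{\beta-1}
+\dfrac{2\omega}{(\beta-1)(\beta-2)}\Bigr)
\end{array}
\]

\begin{thm}\label{large}
Suppose $\beta\ge1$ and \eqref{C}. Then $\sigma_\beta^2>0$ a.s. If $\beta<2$,
there is a real random variable $T$ such that $\K_n-E_*(\K_n)\to T$ a.s.\ and
\[
d_n\{\K_n-E_*(\K_n)-T\}\longrightarrow\N(0,\sigma_\beta^2)\qquad\text{stably}.
\]
If $\beta\ge2$, then
\[
d_n\{\K_n-E_*(\K_n)\}\longrightarrow\N(0,\sigma_\beta^2)\qquad\text{stably}.
\]
\end{thm}

Theorem~\ref{gauss} has the same form as the first of these statements, with
$T=Z-z$ and $d_n=\sqrt n$. One difference is that $\sigma_\beta^2$ is nonrandom
whenever $r$ and $q$ are.

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{large}]
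\emph{A linear representation.} Let $\beta<2$. By \eqref{growth},
$z_k=O(k^p)$ for some $p<1$. Since $\pi_k\le\rho_k$, \eqref{abel} yields
\[
\sum_kE_*(\Delta_k^2)\le\sum_k\rho_k^2z_{k-1}<\infty,\qquad
\sum_k\frac{E_*(\xi_k^2)}{k^2}\le\sum_k\frac{z_{k-1}}{k^2}<\infty
\qquad\text{a.s.}
\]
Thus $T_n$ has an a.s.\ limit $T$, and $\overline\xi_n\to0$ a.s. By
\eqref{dec}, $\K_n-E_*(\K_n)\to T$ a.s. In this case, keep the coefficients
$a_{n,k}$ of the previous section. For $\beta\ge2$, set instead $T=0$ and
\[
a_{n,k}=\Bigl\{\frac1n+\Bigl(1-\frac kn\Bigr)\rho_k\Bigr\}I_{\{k\le n\}} .
\]
In both cases, define $a_{n,k}'$ as $a_{n,k}$, with $\pi_k$ in place of
$\rho_k$. Then \eqref{dec} reads
\[
\K_n-E_*(\K_n)-T=\sum_k(a_{n,k}\eta_k+a_{n,k}'\zeta_k).
\]
Moreover,
\[
\epsilon_n:=d_n\sup_k\bigl(|a_{n,k}|+|a_{n,k}'|\bigr)\as0 .
\]
For $\beta<2$, this follows from $d_n=O(\sqrt n)$ and from the bound in
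\eqref{small}, which also holds for $a_{n,k}'$. For $\beta\ge2$, the
coefficients are bounded and $d_n\to0$.

\emph{The variance.} We claim that $d_n^2B_n\to\sigma_\beta^2>0$ a.s., where
\[
B_n=\sum_kB_{n,k},\qquad
B_{n,k}=a_{n,k}^2\,\mu_{k-1}+(a_{n,k}')^2\Lambda_{k-1}.
\]
If $\beta=1$, the terms containing $\Lambda_{k-1}=\alpha$ contribute $O(1/n)$.
The claim then follows from \eqref{growth} and the computation in \eqref{sums},
using the logarithmic version of \eqref{abel}. If $\beta>1$, define
$x_k,x_k',x_k''$ by
\begin{gather*}
\mu_{k-1}+\Lambda_{k-1}=\ell k^{\beta-1}x_k,\qquad
\rho_k\mu_{k-1}+\pi_k\Lambda_{k-1}=\ell k^{\beta-2}x_k',\\
\rho_k^2\mu_{k-1}+\pi_k^2\Lambda_{k-1}=\ell k^{\beta-3}x_k'' .
\end{gather*}
We have $k\rho_k\sim R_k/r$ and $k\pi_k\sim(R_k-\beta)/r$. By \eqref{C} and
\eqref{growth}, the three sequences have Ces\`aro limits $1+\theta$,
$\theta+(r-\beta)/r=\beta\theta$ and $\omega$. Expanding the squares,
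\begin{align*}
\frac{B_n}\ell&=\frac1{n^2}\sum_{k\le n}k^{\beta-1}(x_k-2x_k'+x_k'')
+\sum_{k>n}k^{\beta-3}x_k''&&(1<\beta<2),\\
\frac{B_n}\ell&=\sum_{k\le n}\Bigl\{\frac{k^{\beta-1}}{n^2}\,x_k
+\frac2n\Bigl(1-\frac kn\Bigr)k^{\beta-2}x_k'
+\Bigl(1-\frac kn\Bigr)^2k^{\beta-3}x_k''\Bigr\}&&(\beta\ge2).
\end{align*}
Now \eqref{abel} gives the values in the table. For $1<\beta<2$, the sum over
$k\le n$ is nonnegative, so $\sigma_\beta^2\ge\ell\omega/(2-\beta)>0$.
Positivity is clear in the other cases.

\emph{Concentration of $v_n$.} By Lemma~\ref{struct}, the sequences
$E_*(T_n^2)$ and $E_*\{\sum_xJ_n(x)^2\}$ both start from $0$ and have
increments $\rho_n^2E_*(v_{n-1})+\pi_n^2\Lambda_{n-1}$. Call their common value
$G_n$. Since $E_*(v_{k-1})\le\mu_{k-1}$,
\[
G_n\le\sum_{k\le n}\bigl\{\rho_k^2\mu_{k-1}+\pi_k(\mu_k-\mu_{k-1})\bigr\}
=o(\mu_n)\qquad\text{a.s.},
\]
because $\mu_n\uparrow\infty$, $\sum_k\rho_k^2<\infty$ and $\pi_k\to0$. As
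$v_n-\mu_n=T_n-\sum_xJ_n(x)^2$, we get
$E_*|v_n-\mu_n|\le\sqrt{G_n}+G_n$. Therefore
\[
\epsilon_j':=\sup_{k\ge j}E_*|v_k/\mu_k-1|\as0 .
\]

\emph{Conclusion.} Fix $t\in\mathbb R$, $H\in\mathcal A$ and $j\ge1$. Apply
Lemma~\ref{swap} with
\[
U=P(H\mid\HH_j),\qquad\Theta_k=td_n(a_{n,k}\eta_k+a_{n,k}'\zeta_k),\qquad
\psi_k=\exp(-t^2d_n^2B_{n,k}/2).
\]
By \eqref{model},
\[
E(e^{i\Theta_k}\mid\HH_{k-1})
=g(\Lambda_{k-1},td_na_{n,k}')\prod_xf(J_{k-1}(x),td_na_{n,k}).
\]
When $|t|\epsilon_n\le1$ and $k>j$, \eqref{taylor} therefore gives
\[
E_*\bigl|E(e^{i\Theta_k}\mid\HH_{k-1})-\psi_k\bigr|
\le t^2d_n^2B_{n,k}\,(|t|\epsilon_n+\epsilon_j').
\]
The sum over $k>j$ has upper limit at most $t^2\sigma_\beta^2\epsilon_j'$ as
$n\to\infty$. For $k\le j$, we have $\Theta_k\to0$ and $\psi_k\to1$ a.s. Hence
\begin{multline*}
\limsup_n\Bigl|E\Bigl\{I_H\Bigl(e^{itd_n\{\K_n-E_*(\K_n)-T\}}
-e^{-t^2\sigma_\beta^2/2}\Bigr)\Bigr\}\Bigr|\\
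\le2E\Bigl|P\Bigl(H\Bigm|\bigvee_k\HH_k\Bigr)-P(H\mid\HH_j)\Bigr|
+E\{\min(2,t^2\sigma_\beta^2\epsilon_j')\}.
\end{multline*}
Letting $j\to\infty$ completes the proof.
\end{proof}

\end{document}
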